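\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\def\N{\mathbb N}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\L{\mathcal L}
\def\P{\mathcal P}
\DeclareMathOperator{\ext}{ext}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{de}[lem]{Definition}
\newtheorem{ex}[lem]{Example}

\begin{document}
\title{Palindromic complexity for all simple Parry numbers and palindromes in alternate bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u_\beta$ be the infinite word associated with a simple Parry number $\beta$. Ambro\v z, Frougny, Mas\'akov\'a and Pelantov\'a computed its palindromic complexity $\P(n)$ when $\beta$ is confluent, and showed that otherwise $\P(n)$ eventually vanishes. We give a closed formula for $\P(n)$, together with the list of all palindromes, for every non-confluent $\beta$. Both cases follow from one formula, valid when the digits of the substitution change arbitrarily from one step to the next. For this larger class we characterize by their digits the words with infinitely many palindromes, and show that they are exactly the full ones. We also prove that, for every Parry alternate base, the word of gaps between the integers of the base has infinitely many palindromes if and only if its language is closed under reversal. Such a word need not be full, and the equivalence fails for general Cantor real bases.
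\end{abstract}

\section{Introduction}

The gaps between consecutive integers in a real base $\beta>1$ form a standard one-dimensional model of a quasicrystal. Palindromes in the word coding these gaps are the mirror symmetric patches of the model, and they carry information on the spectra of the associated Schr\"odinger operators~\cite{HKS}. For a simple Parry number, with $d_\beta(1)=t_1\cdots t_m$, this word is the fixed point $u_\beta$ of a substitution on $m$ letters~\cite{Fabre}.

Ambro\v z, Frougny, Mas\'akov\'a and Pelantov\'a~\cite{AFMP}, building on~\cite{FMP}, proved that $u_\beta$ has infinitely many palindromes exactly when $t_1=\cdots=t_{m-1}$, that is, when $\beta$ is \emph{confluent}. In that case they computed the palindromic complexity $\P$, showed that $u_\beta$ is full, and related $\P$ to the factor complexity $\C$ by
\begin{equation}\label{e:PC}
\P(n+1)+\P(n)=\C(n+1)-\C(n)+2\qquad\text{for all }n\in\N.
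\end{equation}
For non-confluent $\beta$ they obtained $\P(n)=0$ beyond an unspecified threshold.

Among non-simple Parry numbers, only the quadratic ones give a language closed under reversal, by a result of Bernat reported in~\cite{AFMP}. Their palindromes were counted by Balkov\'a and Mas\'akov\'a~\cite{BM}. Bucci, De Luca, Glen and Zamboni~\cite{BDGZ} showed that \eqref{e:PC} is equivalent to fullness for all languages closed under reversal.

More recently, the base $\beta$ has been replaced by a sequence of bases, called a Cantor real base, or an alternate base if the sequence is periodic~\cite{CC}. The gaps between the corresponding integers are described by sequences of substitutions~\cite{CCMP,CKMP}. To our knowledge, palindromes have not been studied in this generality, nor have they been counted for general non-confluent simple Parry numbers.

In this paper we consider words generated by an arbitrary sequence of substitutions of simple Parry type on a fixed alphabet. Our main result, Theorem~\ref{t:main}, determines $\P(n)$ for every such word and every $n$. It contains the confluent case of~\cite{AFMP}. For all other simple Parry numbers it yields the closed formula of Theorem~\ref{t:parry}. In particular, if $r$ is the first index with $t_r<t_1$, then the length $\ell$ of the longest palindrome, which we find exactly, satisfies
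$$
(t_1+1)^r-1\ \le\ \ell\ <\ 2(t_1+1)^r
$$
whatever the size of the alphabet.

We then extend the criterion of~\cite{AFMP}, the identity~\eqref{e:PC} and fullness to the whole class (Theorem~\ref{t:full}). Finally, we treat all Parry alternate bases, with gaps coded by their lengths. There, closure under reversal still forces infinitely many palindromes (Theorem~\ref{t:alt}), but it no longer forces fullness.

The map $p\mapsto\varphi(p)0^{t_1}$ and the palindromes $U_k$, $V_k$ used below come from~\cite{AFMP,FMP}. In the non-confluent case this map leads out of the language, so we truncate it and keep track of the letters that can follow. The truncation is related to Klouda's map on bispecial factors~\cite{Klouda}, which is applied to simple Parry words in~\cite{DM}.

\section{Preliminaries}

We write $\N=\{0,1,\dots\}$, $\varepsilon$ for the empty word, $|w|$ for the length of $w$ and $\widetilde w$ for its reversal. The symbol $[S]$ is $1$ if the statement $S$ holds and $0$ otherwise. For an infinite word, $\C(n)$ counts its factors of length $n$, and $\P(n)$ counts those that are palindromes. A palindrome $q$ is a \emph{central factor} of every word $wq\widetilde w$.

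A finite word $w$ contains at most $|w|+1$ distinct palindromes~\cite{DJP}. An infinite word is \emph{full}, or rich, if all its prefixes attain this bound. We use the following result.

\begin{thm}[\cite{BDGZ,GJWZ}]\label{t:BDGZ}
An infinite word whose language is closed under reversal is full if and only if it satisfies~\eqref{e:PC}.
\end{thm}

Fix $m\ge2$ and $\A=\{0,\dots,m-1\}$. Letters are added modulo $m$ and compared as integers.

\begin{de}\label{d:type}
Let $t_{k,j}\in\N$, for $k\in\N$ and $1\le j\le m$, satisfy
$$
t_{k,1}\ge1,\qquad t_{k,m}\ge1,\qquad t_{k,j}\le t_{k,1}\quad\text{for }j\le m-1.
$$
Define substitutions $\varphi_k$ by
$$
\varphi_k(a)=0^{t_{k,a+1}}(a+1)\quad\text{for }a\le m-2,\qquad \varphi_k(m-1)=0^{t_{k,m}}.
$$
Put $u_k=\lim_{n\to\infty}\varphi_k\varphi_{k+1}\cdots\varphi_n(0)$. We call $u=u_0$ a word of \emph{simple Parry type}, and $u_k$ its \emph{level} $k$. The language of $u_k$ is denoted by $\L_k$.
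\end{de}

If $t_{k,j}=t_j$ for all $k$, where $d_\beta(1)=t_1\cdots t_m$, then $u=u_\beta$. Here the required inequalities follow from Parry's condition~\cite{Parry}: every proper suffix of $t_1\cdots t_m0^\omega$ is lexicographically smaller than this word. The class also contains the regular Arnoux--Rauzy words and the dual $N$-continued fraction words of~\cite{LRT}.

\begin{ex}\label{x:vB}
Let $B=(\beta_n)$ be an alternate base of period $p$, and let $d_{n,1}d_{n,2}\cdots$ be the quasi-greedy expansion of $1$ in the base $(\beta_{n-1},\beta_{n-2},\dots)$. Suppose that all these expansions are purely periodic, with a common period $m\ge2$ divisible by $p$. By~\cite{CCMP}, the $B$-integers are coded by a word $v_B$ over $\A$, which is the word $u$ given by
$$
t_{k,j}=d_{k+j,j}\quad(j<m),\qquad t_{k,m}=d_{k+m,m}+1.
$$
It is of simple Parry type, since $d_{k+j,j}\le\lceil\beta_k\rceil-1=d_{k+1,1}$.
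\end{ex}

We have $u_k=\varphi_k(u_{k+1})$, and we call the images of the letters in this decomposition the \emph{blocks} of $u_k$. The last letter of $\varphi_k(a)$ is $a+1$. Hence $\varphi_k$ is injective, and every non-zero letter of $u_k$ ends a block. Whenever a level $k$ is fixed, we write
$$
\varphi=\varphi_k,\qquad t=t_{k,1},\qquad s=t_{k,m}.
$$

\section{Letters that obstruct palindromes}

We first describe the neighbours of the non-zero letters. For constant digits, compare~\cite{FMP}.

\begin{lem}\label{l:fact}
The following hold at every level $k$.
\begin{itemize}
\item[(i)] Each letter $Y\ne0$ is always preceded in $u_k$ by the same letter $\rho_k(Y)$, and $\rho_k(Y)<Y$. We have $\rho_k(Y)=0$ if $t_{k,Y}>0$, and $\rho_k(Y)=\rho_{k+1}(Y-1)+1$ otherwise. In particular, $m-1$ is always followed by $0$.
\item[(ii)] $a0\in\L_k$ for every $a\in\A$.
\item[(iii)] The factors $X0^nY$ of $u_k$ with $X,Y\neq0$ and $n\ge0$ are:
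\begin{itemize}
\item $X0^t1$, for every $X\ne0$;
\item $X0^{t+s}1$, for $X=\rho_{k+1}(m-1)+1$;
\item $X0^{t_{k,Y}}Y$, for $Y\ge2$ and $X=\rho_{k+1}(Y-1)+1<Y$.
\end{itemize}
The word $0^{t+s}$ occurs only as a block $\varphi(m-1)$ followed by $0^t$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Use induction on $Y$, for all levels at once. The letter $Y$ ends a block $\varphi(Y-1)$. If $t_{k,Y}>0$, which includes the case $Y=1$, then $Y$ is preceded by $0$. Otherwise it is preceded by the last letter of $\varphi(\rho_{k+1}(Y-1))$, which is $\rho_{k+1}(Y-1)+1<Y$.

(ii) The word $\varphi_k\cdots\varphi_{k+a-1}(0)$ ends with $a$, so every letter occurs at every level. By (i), $(m-1)0\in\L_{k+1}$, and its image $0^{s+t}1$ shows that $00\in\L_k$ for all $k$. Finally, $a0$ occurs in $\varphi_k\cdots\varphi_{k+a-1}(00)$.

(iii) These factors come from $\varphi(xy)$ with $x,y\ne m-1$, or from $\varphi(x(m-1)0)$. The possible $x$ and $y$ are given by (i) and (ii) at level $k+1$.
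\end{proof}

\begin{de}
Put $\delta_k(0)=0$ and $\delta_k(a)=t_{k,1}-t_{k,a}$ for $1\le a\le m-1$. The letter $a$ is \emph{short} at level $k$ if $\delta_k(a)>0$.
\end{de}

The letters $0$ and $1$ are never short. Since $m-1$ is followed by $0$, we have for every letter $b$:
\begin{equation}\label{e:read}
\text{from the start of a block $\varphi(b)$, the word $u_k$ reads }\ 0^{t-\delta_k(b+1)}(b+1).
\end{equation}

\begin{lem}\label{l:short}
Let $Y$ be short at level $k$.
\begin{itemize}
\item[(i)] If $X\neq0$, then $X0^nY$ and $Y0^nX$ do not both belong to $\L_k$.
\item[(ii)] The palindromes of $\L_k$ containing $Y$ are the words $0^iY0^i$ with $i\le t_{k,Y}$. Each of them can be followed by $0$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{l:fact}(iii), $X0^nY\in\L_k$ forces $X<Y$ and $n<t$. For $X<Y$, the condition $Y0^nX\in\L_k$ forces $X=1$ and $n\ge t$. This proves (i).

It follows that a palindrome containing $Y$ has just one non-zero letter. The letter $Y$ is preceded by exactly $t_{k,Y}$ zeros, and $\varphi((Y-1)0)=0^{t_{k,Y}}Y0^t1$ belongs to $\L_k$. This proves (ii).
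\end{proof}

A letter $a$ at level $k$ produces the letters $a+1,\dots,a+k$ at levels $k-1,\dots,0$. The next definition records whether any of them is short.

\begin{de}
The letter $a$ is \emph{regular} at level $k$ if $\delta_{k-j}(a+j)=0$ for $j=1,\dots,k$. Put
$$
R=\min\{k+Y\mid Y\text{ is short at level }k\},
$$
with $R=\infty$ if there are no short letters.
\end{de}

Clearly $R\ge2$, and every letter is regular at level $0$. Moreover,
\begin{equation}\label{e:reg}
a\text{ is regular at level }k+1\iff a+1\text{ is regular and not short at level }k.
\end{equation}
If $\delta_{k-j}(j)>0$, then $R\le k-j+(j\bmod m)\le k$. Thus $0$ is regular at all levels $k<R$. If $R$ is finite, then $0$ is not regular at level $R$, by the definition of $R$. Hence \eqref{e:reg} gives, for $k<R$:
\begin{itemize}
\item $m-1$ is regular at level $k+1$;
\item $1$ is regular at level $k$ if and only if $k+1<R$.
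\end{itemize}

Let $\Pi_k$ be the set of palindromes of $\L_k$ all of whose letters are regular at level $k$. For $p\in\Pi_k$ put
$$
\ext_k(p)=\#\{a\in\A\mid apa\in\Pi_k\}.
$$
The set $\Pi_0$ consists of all palindromes of $u$. At the other end we have the following.

\begin{lem}\label{l:top}
If $R<\infty$, then $\Pi_R$ consists of $\varepsilon$ and the letters regular at level $R$.
\end{lem}

\begin{proof}
Words of $\Pi_R$ contain no $0$. By Lemma~\ref{l:fact}(i), their letters are therefore strictly increasing.
\end{proof}

\section{Palindromic extensions in $u$}

Put $T_k(w)=\varphi_k(w)0^{t_{k,1}}$. Call $w$ \emph{good} if $\delta_k(a+1)=0$ for each letter $a$ of $w$. For such a letter, $\varphi(a)0^t$ is a palindrome, so $0^t\widetilde{\varphi(a)}=\varphi(a)0^t$. Consequently
\begin{equation}\label{e:mirror}
\widetilde{T_k(w)}=T_k(\widetilde w)\qquad\text{for good }w.
\end{equation}
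By injectivity, a good word $w$ is a palindrome if and only if $T_k(w)$ is one. Since $T_k(w)$ begins with $0^t$ for good $w$, the map $T_k$ sends central factors of a good palindrome to central factors of its image.

The word $T_k(w)$ need not belong to $\L_k$. The following lemma provides the replacement.

\begin{lem}\label{l:star}
Let $w\in\L_{k+1}$ be non-empty and good. Assume that $w$ is a palindrome, or that no letter is short at level $k$. Put
$$
\delta=\min\{\delta_k(b+1)\mid wb\in\L_{k+1}\},
$$
and let $w^*$ be $T_k(w)$ with $\delta$ zeros erased at each end.

The occurrences of $w^*$ in $u_k$ are exactly those produced by the occurrences of $wb$ in $u_{k+1}$ with $\delta_k(b+1)=\delta$. Such an occurrence is followed by $b+1$. It is preceded by $0$ if $\delta>0$, and by $a+1$ if $\delta=0$ and $w$ is preceded by $a$. The map $w\mapsto w^*$ is injective.
\end{lem}

\begin{proof}
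By \eqref{e:read}, an occurrence of $wb$ with $\delta_k(b+1)=\delta$ produces an occurrence of $w^*$ with the stated neighbours.

For the converse, note that $\delta=0$ if $w$ begins or ends with $m-1$. Indeed, either no letter is short, or $w$ is a palindrome ending with $m-1$, which can be followed only by $0$. So every letter of $w$ remains visible in $w^*$: a letter $a\ne m-1$ as the non-zero letter $a+1$, and a letter $m-1$ as a run $0^{t+s}$. This gives injectivity.

Wherever they occur in $u_k$, these marks identify a block $\varphi(a)$ or $\varphi(m-1)$, respectively. Hence every occurrence of $w^*$ starts $\delta$ letters after the start of consecutive blocks forming $\varphi(w)$. Let $\varphi(b)$ be the next block. If $\delta_k(b+1)>\delta$, then $b+1\neq0$, and by \eqref{e:read} this letter would lie among the last $t-\delta$ zeros of $w^*$. Therefore $\delta_k(b+1)=\delta$.
\end{proof}

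We can now compare the extensions at two consecutive levels.

\begin{prop}\label{p:ext}
Let $k<R$.
\begin{itemize}
\item[(i)] If $q\in\Pi_{k+1}$ is non-empty, then $q^*\in\Pi_k$ and $\ext_k(q^*)=\ext_{k+1}(q)$.
\item[(ii)] If $p\in\Pi_k$ is not of the form $q^*$ as in {\rm(i)}, then
$$
\ext_k(p)-1=[\,p=0^t,\ k+1<R\,]-[\,p=0^{t+s-1}\,]-\sum_Y\,[\,p=0^{t_{k,Y}}Y0^{t_{k,Y}}\,],
$$
where $Y$ runs over the letters that are short and regular at level $k$. All the words named on the right belong to $\Pi_k$, and none is of the form $q^*$.
\end{itemize}
\end{prop}

\begin{proof}
(i) By \eqref{e:reg}, $q$ is good and the letters of $q^*$ are regular. So $q^*\in\Pi_k$ by \eqref{e:mirror} and Lemma~\ref{l:star}.

If $aqa\in\Pi_{k+1}$, then $\delta_k(a+1)=0$. Hence $\delta=0$ and $(a+1)q^*(a+1)\in\Pi_k$.

Conversely, let $(a+1)q^*(a+1)\in\Pi_k$. Lemma~\ref{l:star}, applied to the right neighbour, gives $\delta_k(a+1)=\delta$. If $\delta>0$, the right neighbour is non-zero while the left one is $0$, which is impossible. So $\delta=0$ and $aqa\in\L_{k+1}$. The letter $a$ is regular at level $k+1$ by \eqref{e:reg}.

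(ii) A word $q^*$ contains no short letter, and it either contains a non-zero letter or equals $(m-1)^*=0^{t+s}$. Together with Lemmas~\ref{l:fact} and~\ref{l:short}, this proves the last sentence. For the formula we distinguish three cases.

\emph{The word $p$ contains only zeros.} Then $p=0^i$ with $i\le t+s-1$. We have $0p0\in\Pi_k$ if and only if $i\ne t+s-1$. By Lemma~\ref{l:fact}(iii), the only other palindromic extension of such a word in $\L_k$ is $10^t1$. It belongs to $\Pi_k$ if and only if $k+1<R$.

\emph{The word $p$ contains a short letter $Y$.} By Lemma~\ref{l:short}, $p=0^iY0^i$. It has one extension if $i<t_{k,Y}$, and none if $i=t_{k,Y}$.

\emph{The remaining case.} Write $p=0^iz0^i$, where $z$ begins and ends with a non-zero letter and contains no short letter. Every occurrence of $z$ ends a sequence of blocks $\varphi(q)=0^tz$. The letters of $q$ are regular at level $k+1$ by \eqref{e:reg}, and $T_k(q)=0^tz0^t$ is a palindrome. Hence $q\in\Pi_{k+1}$ and $q^*=0^{t-\delta}z0^{t-\delta}$.

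Suppose $i\le t$. Then \eqref{e:read} gives $i\le t-\delta$, and the inequality is strict because $p\ne q^*$. So $0p0$ is a central factor of $q^*$. It is the only extension of $p$, since $z$ is always preceded by $0^t$.

Suppose $i>t$. In an occurrence of $p$, the blocks on both sides of $\varphi(q)$ must then be $\varphi(m-1)$. Thus $q'=(m-1)q(m-1)\in\Pi_{k+1}$ and $(q')^*=0^{t+s}z0^{t+s}$. As $p\neq(q')^*$, we have $i<t+s$, so $0p0\in\Pi_k$. Again it is the only extension, because a maximal run of more than $t$ zeros has length $t+s$.
\end{proof}

\section{Palindromic complexity of $u$}

Put
$$
\Phi_k=\varphi_0\cdots\varphi_{k-1},\qquad T^{(k)}=T_0\circ\cdots\circ T_{k-1},\qquad G_k=|\Phi_k(0)|,
$$
where $\Phi_0$ and $T^{(0)}$ are the identity. Define $V_0=\varepsilon$ and
$$
V_{k+1}=T^{(k)}(0^{t_{k,1}}),\qquad U_{k+1}=T^{(k)}(0^{t_{k,1}+t_{k,m}-1}).
$$
By induction, $T^{(k)}(w)=\Phi_k(w)V_k$. Hence
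$$
|V_k|=\sum_{i<k}t_{i,1}G_i,\qquad |U_k|=|V_k|+(t_{k-1,m}-1)G_{k-1}.
$$
For $k\le R$ and a non-empty $q\in\Pi_k$, let $q^\downarrow\in\Pi_0$ be obtained from $q$ by applying $*$ at each of the $k$ steps down to level $0$.

\begin{lem}\label{l:down}
Among the letters $b$ with $qb\in\L_k$, choose one for which the sequence $\bigl(\delta_{k-1}(b+1),\dots,\delta_0(b+k)\bigr)$ is lexicographically smallest. Then $q^\downarrow$ is obtained from $T^{(k)}(q)$ by erasing
$$
\sum_{j=1}^k\delta_{k-j}(b+j)\,G_{k-j}
$$
letters at each end. In particular, $q^\downarrow=T^{(k)}(q)$ if $k<R$ and $q0\in\L_k$.
\end{lem}

\begin{proof}
Use induction on $k$, the case $k=0$ being trivial. We have $T_{k-1}(q)=0^\delta q^*0^\delta$ with $\delta=\delta_{k-1}(b+1)$. By Lemma~\ref{l:star}, $b+1$ is a lexicographically optimal choice for $q^*$. The palindrome $0^\delta q^*0^\delta$ consists of regular letters, so $T^{(k-1)}(q^*)$ is a central factor of $T^{(k)}(q)$. The lengths of these two words differ by $2\delta G_{k-1}$, which completes the induction. The last assertion holds because $0$ is regular below level $R$.
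\end{proof}

\begin{de}\label{d:M}
Let $R<\infty$ and $a\in\A$. We define a palindrome $M_a$ as follows.
\begin{itemize}
\item If $Y=a-k$ is short at level $k$ for some $k<R$, take the least such $k$ and put $M_a=T^{(k)}(0^{t_{k,Y}}Y0^{t_{k,Y}})$.
\item Otherwise $Y=a-R$ is regular at level $R$, and we put $M_a=Y^\downarrow$.
\end{itemize}
\end{de}

In the second case, $M_a$ is computed from the digits by Lemma~\ref{l:down}. The candidates for $b$ are $0$ and the letters with $\rho_R(b)=Y$.

\begin{thm}\label{t:main}
Let $u$ be a word of simple Parry type. Then $\P(0)=1$, $\P(1)=m$, and for all $n\in\N$
\begin{align*}
\P(n+2)-\P(n)={}&\#\{1\le k<R: |V_k|=n\}-\#\{1\le k\le R: |U_k|=n\}\\
&-\#\{a\in\A: |M_a|=n\}.
\end{align*}
If $R=\infty$, then $k$ runs over all positive integers and the last term is absent. If $R<\infty$, the palindromes of $u$ are exactly the central factors of
$$
U_1,\dots,U_R,\ M_0,\dots,M_{m-1}.
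$$
\end{thm}

\begin{proof}
For $k\le R$ consider the formal power series
$$
F_k=\sum_{q\in\Pi_k,\ q\neq\varepsilon}\bigl(\ext_k(q)-1\bigr)\,x^{|q^\downarrow|}.
$$
It is well defined because $q\mapsto q^\downarrow$ is injective. Since $\ext_0(\varepsilon)=1$, we have
$$
F_0=\sum_n\bigl(\P(n+2)-\P(n)\bigr)x^n.
$$
Each word named in Proposition~\ref{p:ext}(ii) can be followed by $0$. That proposition and Lemma~\ref{l:down} therefore give, for $k<R$,
\begin{equation}\label{e:rec}
F_k=F_{k+1}+[\,k+1<R\,]\,x^{|V_{k+1}|}-x^{|U_{k+1}|}-\sum_Yx^{|T^{(k)}(0^{t_{k,Y}}Y0^{t_{k,Y}})|},
\end{equation}
where $Y$ runs over the letters that are short and regular at level $k$.

If $R=\infty$, the last sum is empty and $|q^\downarrow|=|T^{(k)}(q)|\ge k$. So $F_k$ is divisible by $x^k$, and summing \eqref{e:rec} proves the formula.

Let $R<\infty$. By Lemma~\ref{l:top}, $F_R=-\sum_Yx^{|Y^\downarrow|}$, summed over the letters regular at level $R$. Consider the pairs $(k,Y)$ that appear in this sum, with $k=R$, or in the sums in \eqref{e:rec}. They are exactly the pairs used in Definition~\ref{d:M}, one for each letter $a=Y+k$. Summing \eqref{e:rec} over $k<R$ proves the formula.

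For large $n$ the formula gives
$$
\P(n)+\P(n+1)=(1+m)+(R-1)-R-m=0.
$$
So every palindrome is a central factor of one without extension. By Proposition~\ref{p:ext} and Lemma~\ref{l:top}, the palindromes without extension are among the $U_k$ and the $M_a$, and all these words belong to $\Pi_0$.
\end{proof}

For a confluent simple Parry number we have $R=\infty$, and the theorem reduces to the formula for $\P(n+2)-\P(n)$ in~\cite[Section~4]{AFMP}.

\section{Palindromic complexity of $u_\beta$}

Let $\beta$ be a non-confluent simple Parry number with $d_\beta(1)=t_1\cdots t_m$. Put
$$
t=t_1,\qquad s=t_m,\qquad \tau=t+1,\qquad r=\min\{j\mid t_j<t\},
$$
so that $2\le r\le m-1$. For $r\le a\le m-1$ let $j(a)$ be the least $j\ge0$ with $t_{a-j}<t$. Put $e=j(m-1)$ and $c=t_{m-1-e}$, and define
$$
\ell_a=\begin{cases}
2\min\bigl\{(c+1)\tau^{a+e+1},\ \tau^r-t+t_r\bigr\}-(\tau-s)\tau^a-1&\text{if }0\le a<r,\\[2mm]
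2\,(t_{a-j(a)}+1)\,\tau^{j(a)}-1&\text{if }r\le a\le m-1.
\end{cases}
$$

\begin{thm}\label{t:parry}
Write $\chi_n(\ell)=[\,\ell-n\in2\N\,]$. For every $n\in\N$, the number of palindromes of length $n$ in $u_\beta$ is
$$
\P(n)=\sum_{a=0}^{m-1}\chi_n(\ell_a)+\sum_{k=1}^{r}\chi_n\bigl((t+s)\tau^{k-1}-1\bigr)-\sum_{k=1}^{r-1}\chi_n(\tau^k-1).
$$
The longest palindrome of $u_\beta$ has length
$$
\ell=\max\bigl\{(t+s)\tau^{r-1}-1,\ \ell_0,\dots,\ell_{m-1}\bigr\},
$$
and $\tau^r-1\le\ell<2\tau^r$.
\end{thm}

\begin{proof}
Here $R=r$, and we compute the lengths in Theorem~\ref{t:main}. Let $b$ be regular at level $k$, where $1\le k\le r$. Then $|\varphi^k(b)|=tG_{k-1}+|\varphi^{k-1}(b+1)|$ if $b\ne m-1$, and $|\varphi^k(m-1)|=sG_{k-1}$. Induction on $k$ gives $G_k=\tau^k$ for $k<r$ and, with $b+k$ computed in the integers,
$$
|\varphi^k(b)|=\begin{cases}\tau^k&\text{if }b+k\le m-1,\\
\tau^k-(\tau-s)\tau^a&\text{if }b+k=m+a,\ 0\le a<k.\end{cases}
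$$
Hence $|V_k|=\tau^k-1$ and $|U_k|=(t+s)\tau^{k-1}-1$ for $1\le k\le r$. We claim that $|M_a|=\ell_a$.

Let $a\ge r$. Parry's condition excludes $r$ consecutive digits equal to $t$, so $k=j(a)<r$. The first case of Definition~\ref{d:M} applies, and
$$
|M_a|=2t_{a-k}\tau^k+\tau^k+(\tau^k-1)=\ell_a.
$$

Let $a<r$. The first short letter in the sequence $a,a-1,\dots,0,m-1,\dots$ is $m-1-e$, reached after $k=a+e+1$ steps. If $k<r$, then
$$
|M_a|=2(c+1)\tau^k-(\tau-s)\tau^a-1.
$$
This equals $\ell_a$, because $(c+1)\tau^k\le t\tau^{r-1}\le\tau^r-t$.

If $k\ge r$, then $M_a=Y^\downarrow$ with $Y=m+a-r\ge m-1-e$. Every letter $b>Y$ has $t_b=t>0$ and is therefore preceded by $0$. So $Y$ can be followed only by $0$, and Lemma~\ref{l:down} erases $t-t_r$ letters at each end of $T^{(r)}(Y)$. Thus
$$
|M_a|=2(\tau^r-t+t_r)-(\tau-s)\tau^a-1.
$$
This equals $\ell_a$, because now $(c+1)\tau^k\ge\tau^r$.

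Since $\P$ eventually vanishes, summing the formula of Theorem~\ref{t:main} over $n,n+2,\dots$ gives $\P(n)$. The value of $\ell$ follows from the last part of that theorem. The bounds follow from $1\le s\le t$ and $j(a)<r$.
\end{proof}

\begin{ex}
Let $d_\beta(1)=211$, so that $\varphi:0\mapsto001,\ 1\mapsto02,\ 2\mapsto0$. The palindromes of $u_\beta$ are the central factors of
$$
U_2=00100100,\quad M_0=001000100,\quad M_1=010010010,\quad M_2=020.
$$
Including $\varepsilon$, there are $17$ of them. The word $M_1$ is $T^{(2)}(2)$ with one letter erased at each end.
\end{ex}

\section{Number of palindromes in the prefixes of $u$}

We return to arbitrary words of simple Parry type. For $u=u_\beta$ the next theorem is due to~\cite{AFMP,FMP}. Fullness was also known for Arnoux--Rauzy words~\cite{DJP}, and for the closely related words with abundant palindromic prefixes~\cite{GJWZ}.

\begin{thm}\label{t:full}
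For a word $u$ of simple Parry type, the following are equivalent:
\begin{itemize}
\item[(i)] $u$ contains infinitely many palindromes;
\item[(ii)] the language of $u$ is closed under reversal;
\item[(iii)] $t_{k,1}=\cdots=t_{k,m-1}$ for every $k$;
\item[(iv)] $u$ satisfies \eqref{e:PC};
\item[(v)] $u$ is full.
\end{itemize}
\end{thm}

\begin{proof}
Condition (iii) means $R=\infty$, so (i) implies (iii) by Theorem~\ref{t:main}. Under (iii), \eqref{e:read} shows that $T_k$ maps prefixes of $u_{k+1}$ to prefixes of $u_k$. Hence all the $V_k$ are palindromic prefixes of $u$, which gives (i) and (ii). Each of (iv) and (v) clearly implies (i).

\emph{(ii) implies (iii).} Suppose that $\L_k$ is closed under reversal. By Lemma~\ref{l:short}(i), no letter is short at level $k$. Let $w$ be a prefix of $u_{k+1}$ ending with $0$. Then $T_k(w)\in\L_k$, so $T_k(\widetilde w)\in\L_k$ by \eqref{e:mirror}. The word $\varphi(\widetilde w)$ begins with $0^t1$ and ends with $1$, so it occurs as a sequence of whole blocks. By injectivity, $\widetilde w\in\L_{k+1}$. Thus $\L_{k+1}$ is closed under reversal, and (iii) follows by induction.

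\emph{(iii) implies (iv).} Every $u_k$ has infinitely many palindromic prefixes, so it is recurrent. For $w\in\L_k$ define the bilateral order
$$
\mathrm b_k(w)=\#\{(a,b): awb\in\L_k\}-\#\{a: aw\in\L_k\}-\#\{b: wb\in\L_k\}+1.
$$
It vanishes if $w$ has a unique extension on one side. As in~\cite{Cassaigne}, summing the definition gives
$$
\sum_{|w|=n}\mathrm b_0(w)=\C(n+2)-2\C(n+1)+\C(n).
$$
By Lemma~\ref{l:star}, $\mathrm b_k(T_k(w))=\mathrm b_{k+1}(w)$ for every non-empty $w\in\L_{k+1}$. We examine the other factors of $u_k$. By Lemma~\ref{l:fact}, the factors $X0^nY$ with $X,Y\ne0$ are now $X0^t1$, $10^tY$ and $10^{t+s}1$.

Consider a factor $0^iz0^j$, where $z$ begins and ends with a non-zero letter. If $i,j\in\{t,t+s\}$, it is $T_k(w)$ for a non-empty $w\in\L_{k+1}$. Otherwise it extends only by $0$ on one side, and its bilateral order is zero.

Next, $0^{t+s}=T_k(m-1)$. For $i\le t+s-1$, the pairs $(a,b)$ with $a0^ib\in\L_k$ are:
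\begin{itemize}
\item for $i<t$, all pairs with $a=0$ or $b=0$;
\item for $i=t$, all pairs with $a=1$ or $b=1$, and also $(0,0)$ if $s\ge2$;
\item for $i>t$, the pairs $(0,1)$ and $(1,0)$, and also $(0,0)$ if $i\le t+s-2$.
\end{itemize}
In all cases $\mathrm b_k(0^i)=[\,i=t\,]-[\,i=t+s-1\,]$.

Hence the series $\sum_{w\ne\varepsilon}\mathrm b_k(w)x^{|T^{(k)}(w)|}$ satisfy the recurrence \eqref{e:rec}, and the $k$-th series is divisible by $x^k$. They therefore coincide with the $F_k$. Since $\mathrm b_0(\varepsilon)=0$, we obtain
$$
\C(n+2)-2\C(n+1)+\C(n)=\P(n+2)-\P(n).
$$
Both sides of \eqref{e:PC} equal $m+1$ at $n=0$, so (iv) follows by induction on $n$.

Finally, (iii) gives (ii) and (iv), and these give (v) by Theorem~\ref{t:BDGZ}.
\end{proof}

\begin{coro}
In the setting of Example~\ref{x:vB}, the word $v_B$ has infinitely many palindromes if and only if $d_{n,j}=\lceil\beta_{n-j}\rceil-1$ for all $n$ and all $1\le j<m$. In that case $v_B$ is full.
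\end{coro}

\section{Palindromes in alternate bases}

We now drop the assumption of pure periodicity made in Example~\ref{x:vB}, and code the gaps by their lengths alone.

A \emph{Cantor real base} is a sequence $B=(\beta_n)_{n\ge0}$ with $\beta_n>1$ such that $Q_n=\beta_0\cdots\beta_{n-1}$ tends to infinity; here $Q_0=1$. The set $\N_B$ of \emph{$B$-integers} consists of the finite sums $\sum a_iQ_i$, $a_i\in\N$, that satisfy the greedy condition $\sum_{i<n}a_iQ_i<Q_n$ for all $n$. Equivalently, $\N_B\cap[0,1)=\{0\}$ and
\begin{equation}\label{e:G1}
\N_B\cap[0,Q_{n+1})=\bigl(Q_n\N+(\N_B\cap[0,Q_n))\bigr)\cap[0,Q_{n+1}).
\end{equation}
The \emph{gap word} $g_B$ lists the distances between consecutive $B$-integers, with one letter for each value. An alternate base has finitely many distances exactly when it is a \emph{Parry} alternate base, meaning that all its quasi-greedy expansions of $1$ are eventually periodic~\cite{CCMP}.

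\begin{lem}\label{l:prefix}
Let $g$ be an infinite word over a finite alphabet. Suppose that for every $N$ it is a concatenation of pieces of bounded length, each of the form $Pa$, where $a$ is a letter and $P$ is a prefix of $g$ with $|P|\ge N$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $g$ contains infinitely many palindromes;
\item[(ii)] the language of $g$ is closed under reversal;
\item[(iii)] $g$ has infinitely many palindromic prefixes.
\end{itemize}
\end{lem}

\begin{proof}
Every prefix of $g$ occurs with bounded gaps, so it occurs in every sufficiently long palindrome of $g$. Thus (i) implies (ii). Trivially (iii) implies (i).

Assume (ii), fix $N$, and let $D$ bound the lengths of the corresponding pieces. Let $Z$ be the prefix of $g$ of length $2D$. Then $\widetilde Z$ occurs in $g$, so it ends with a word $PaP'$, where $Pa$ is a piece and $P'$ is a proper prefix of the next piece. Both $P'$ and
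$$
W=\widetilde{P'}\,a\,\widetilde P
$$
are prefixes of $g$. Hence $P'$ is a palindromic prefix. If $|P'|<N$, then $|W|\le2|P|$. As $W$ begins with $P$ and ends with $\widetilde P$, it is then a palindrome. In either case $g$ has a palindromic prefix of length at least $N$.
\end{proof}

\begin{thm}\label{t:alt}
For every Parry alternate base $B$, the three properties of Lemma~\ref{l:prefix} are equivalent for the gap word $g_B$.
\end{thm}

\begin{proof}
Let $n$ be a multiple of the period of $B$, and let $x<x'$ be consecutive $B$-integers. For $y\in[Q_nx,Q_nx')$, the greedy digits of $y$ at positions $\ge n$ are the digits of $x$. The remaining digits are the greedy digits of $y-Q_nx$. Therefore
\begin{equation}\label{e:G2}
\N_B\cap[Q_nx,Q_nx')=Q_nx+\bigl(\N_B\cap[0,Q_n(x'-x))\bigr).
\end{equation}
So the points of $Q_n\N_B$ cut $g_B$ into pieces, each consisting of a prefix of $g_B$ and one more letter. Since $x'-x$ takes finitely many values, the lengths of the pieces are bounded for fixed $n$, and their minimum tends to infinity with $n$. Lemma~\ref{l:prefix} applies.
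\end{proof}

For fixed points of primitive binary substitutions, the equivalence of (i) and (ii) is due to Tan~\cite{Tan}. Theorem~\ref{t:alt} cannot be strengthened to include fullness.

\begin{ex}\label{x:notfull}
Let $B$ be the alternate base of period $4$ with
$$
Q_1=\sqrt2,\qquad Q_2=1+\tfrac{\sqrt2}{2},\qquad Q_3=3,\qquad Q_4=2+\sqrt2.
$$
By \eqref{e:G1}, the $B$-integers in $[0,Q_4]$ are $0,\,1,\,Q_1,\,Q_2,\,Q_2+1,\,Q_3,\,Q_4$. Denote the distances $1$, $\sqrt2-1$, $1-\frac{\sqrt2}{2}$ by the letters $0,1,2$. Multiplied by $Q_4$, these distances become $Q_4$, $Q_1$, $1$. By \eqref{e:G2}, $g_B$ is the fixed point of
$$
\theta:\quad0\mapsto012021,\qquad1\mapsto01,\qquad2\mapsto0.
$$
Each word $\theta(a)0$ is a palindrome, so $q\mapsto\theta(q)0$ produces infinitely many palindromic prefixes. However, the prefix $0120$ contains only four palindromes. Thus $g_B$ is not full, and by Theorem~\ref{t:BDGZ} it does not satisfy~\eqref{e:PC}.
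\end{ex}

The periodicity of the base cannot be omitted either. The following construction uses the chain of prefixes from Duval's factorization algorithm~\cite{Duval}.

\begin{prop}\label{p:univ}
Up to renaming letters, the language of every aperiodic uniformly recurrent word over a finite alphabet is the language of the gap word of some Cantor real base.
\end{prop}

\begin{proof}
Give the letters distinct weights in $(0,1]$, the largest being $1$, and order them by weight. Let $z$ be the lexicographically greatest infinite word all of whose factors lie in the given language. By uniform recurrence, $z$ has the same language, so it is not periodic.

Let $z_0$ be the first letter of $z$, and let $z_{n+1}$ be the shortest prefix of $z$ that is not a prefix of $z_n^\omega$. Then $z_{n+1}=z_n^iyb$, where $i\ge1$ and $ya$ is a prefix of $z_n$ for some letter $a\ne b$. The maximality of $z$ gives $b<a$.

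Let $Q_n$ be the total weight of $z_n$. This sequence starts with $1$ and increases to infinity, so it defines a Cantor real base $B$. Suppose that the gaps of $\N_B\cap[0,Q_n]$ spell $z_n$. By \eqref{e:G1}, the gaps up to $Q_{n+1}$ follow $z_n^\omega$, and $Q_{n+1}$ cuts the gap $a$ down to $b$. So they spell $z_{n+1}$. By induction, $g_B=z$.
\end{proof}

Berstel, Boasson, Carton and Fagnot~\cite{BBCF} constructed a uniformly recurrent word whose language is closed under reversal but contains only finitely many palindromes. It is aperiodic, since periodic words satisfy the hypothesis of Lemma~\ref{l:prefix}. By Proposition~\ref{p:univ}, Theorem~\ref{t:alt} therefore fails for general Cantor real bases, even with finitely many distances.

\section{Conclusions}

Theorems~\ref{t:main} and~\ref{t:parry} determine the palindromic complexity for all simple Parry numbers and for all words of simple Parry type. Within this class, having infinitely many palindromes, closure under reversal and fullness are the same property. For gap words of Parry alternate bases only the first two remain equivalent, and for Cantor real bases this equivalence is lost as well.

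We leave two questions open. The first is an exact count of palindromes for non-simple, non-quadratic Parry numbers. In that case two letters have images with the same last letter, and Lemma~\ref{l:fact}(i) is no longer available. The second is a criterion, in terms of the expansions of $1$, for the gap word of an arbitrary Parry alternate base to have infinitely many palindromes.

\end{document}
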